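\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{s_{\rm T}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Orb}{\mathcal O}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{\Large How general is the gap in the growth\\ of turbulent burning velocities?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jing, Xin and Yu showed that in a steady, periodic, incompressible planar flow with mean zero and bounded swirls, the flame speed of the G-equation grows either linearly in the flow intensity $A$ or at most like $A/\log A$. We extend this gap to time periodic flows, which may be chaotic, with no assumption on swirls or stagnation points. The gap holds in every direction if the velocity gradient has modulus of continuity $|\log r|^{-1}$, hence for all $C^{1,\alpha}$ flows of mean zero. For the modulus $|\log r|^{-\theta}$ with $0\le\theta<1$, the bound becomes $o(A/(\log A)^{(1+\theta)/2})$, and this exponent is optimal. In the slowest direction, and relative to the mean flow, the gap between $A/\log A$ and $A$ holds for every Lipschitz flow.
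\end{abstract}

{\bf Keywords:} G-equation, time periodic flows, front speeds, rotation sets, pseudo-orbits.

\medskip
{\bf MSC2020:} 35B27, 35F21, 37E30, 37E45.

\section{Introduction}

How much does stirring speed up a premixed flame? In the G-equation model \cite{W85}, the flame is a level set of a function $G$. It burns with unit laminar speed and is carried by a prescribed flow. Throughout, $V:\R^2\times\R\to\R^2$ is Lipschitz continuous, $1$-periodic in $x_1$, $x_2$ and $t$, and satisfies $\operatorname{div}_xV=0$. Its space-time average is $\overline V$. For a unit vector $p$ and a flow intensity $A>0$, let $G$ be the viscosity solution of
\begin{equation}\label{ge}
G_t+AV(x,At)\cdot DG+|DG|=0,\qquad G(x,0)=p\cdot x .
\end{equation}
Thus the flow is run $A$ times faster. Up to a change of time, this is the same as fixing the flow and lowering the laminar speed to $1/A$. For steady $V$ it is the usual replacement of $V$ by $AV$. The turbulent flame speed is
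\[
\sT(p,A)=\lim_{t\to\infty}\frac1t\max_x\big(p\cdot x-G(x,t)\big).
\]
The limit exists by subadditivity, and it is the effective Hamiltonian of \cite{CNS,XY10}.

A formal renormalization argument of Yakhot \cite{Yak} predicts that $\sT$ has order $A/\sqrt{\log A}$ in isotropic turbulence. The rigorous results for planar periodic flows of mean zero look different.
\begin{itemize}
\item[(I)] \emph{Cellular flow.} For $V=(-H_{x_2},H_{x_1})$ with $H=\sin(2\pi x_1)\sin(2\pi x_2)$, the speed has order $A/\log A$; see \cite{CTVV,XY13}.
\item[(II)] \emph{Steady flows with open channels.} The speed is bounded across the channels and linear in all other directions \cite{XY14}.
\item[(III)] \emph{Steady flows with bounded swirls.} Jing, Xin and Yu \cite[Theorem 1.1]{JXY} proved that if the closed streamlines have bounded diameters, then either (II) occurs or $\sT=O(A/\log A)$ in all directions.
\end{itemize}
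The proof of (III) rests on the conservation of the stream function, and its authors ask whether Lagrangian chaos can produce other growth laws. They also obtain the bound $O(A/\log A)$ for an explicit family of oscillating cellular flows. There the frequency is independent of $A$, a scaling which we do not consider.

We treat all time periodic planar flows in the scaling \eqref{ge}. For $0<\theta\le1$, say that $V$ satisfies $(R_\theta)$ if it is $C^1$ in $x$ and
\[
|D_xV(x,t)-D_xV(y,t)|\le C\,\big|\log|x-y|\big|^{-\theta}\qquad\text{for }0<|x-y|\le\tfrac12 .
\]
By convention, every Lipschitz flow satisfies $(R_0)$. Our main result is as follows.

\begin{theo}\label{main}
Assume that $\overline V=0$. Then $c(p)=\lim_{A\to\infty}\sT(p,A)/A$ exists, and exactly one of the following holds.
\begin{itemize}
\item[\upshape(1)] $c(p)>0$ for every unit vector $p$.
\item[\upshape(2)] There is $p_0\in\Z^2\setminus\{0\}$ such that $c(p)>0$ if $p\cdot p_0\ne0$, and $\sT(p,A)=O(A/\log A)$ if $p\cdot p_0=0$.
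\item[\upshape(3)] $c\equiv0$. In this case, uniformly in $p$,
\[
\sT(p,A)=\begin{cases}
O\big(A/\log A\big)&\text{under }(R_1),\\[1mm]
o\big(A/(\log A)^{(1+\theta)/2}\big)&\text{under }(R_\theta),\ 0\le\theta<1 .
\end{cases}
\]
\end{itemize}
In particular, if $V$ is $C^{1,\alpha}$ for some $\alpha>0$, then in each direction the flame speed is either asymptotically linear or $O(A/\log A)$.
\end{theo}

Yakhot's law concerns isotropic flows, so it predicts the same growth in all directions. If we look only at the slowest direction, the full gap needs no further hypothesis.

\begin{theo}\label{slow}
Let $V$ be Lipschitz, with any mean. Then either $\lim_{A\to\infty}\sT(p,A)/A>\overline V\cdot p$ for every unit vector $p$, or
\[
0\le\min_{|p|=1}\big(\sT(p,A)-A\overline V\cdot p\big)=O(A/\log A).
\]
\end{theo}

The next result shows that the exponents in Theorem \ref{main} are optimal and that mean zero is needed there.

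\begin{theo}\label{sharp}
Let $\psi>0$ be any function with $\psi(A)\to0$ as $A\to\infty$.
\begin{itemize}
\item[\upshape(a)] For each $0\le\theta<1$ there is a steady $C^1$ flow of mean zero, satisfying $(R_\theta)$ and $c\equiv0$, such that along a sequence $A\to\infty$,
\[
\sT(e_1,A)\ge\frac{\psi(A)\,A}{(\log A)^{(1+\theta)/2}(\log\log A)^{\theta/2}} .
\]
\item[\upshape(b)] There is a smooth flow of mean zero in case {\upshape(2)}, with $p_0=e_1$, for which $\sT(e_2,A)$ has order $A/\log A$.
\item[\upshape(c)] There is a real analytic flow with $\overline V\ne0$ and $c(e_1)=0$ such that $\sT(e_1,A)\ge\psi(A)A$ along a sequence $A\to\infty$.
\end{itemize}
\end{theo}

\begin{rmk}
By (a), the swirl hypothesis of \cite{JXY} cannot simply be deleted, and $\theta=1$ is the smallest exponent for which $(R_\theta)$ can replace it. By (b), the bound $O(1)$ in (II) is special to steady flows.
\end{rmk}

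$\bullet$ {\bf Sketch of the proof.} Call $\gamma$ a \emph{control path} if $|\dot\gamma-V(\gamma,t)|\le1/A$ a.e. After rescaling time, the control formula for \eqref{ge} gives
\begin{equation}\label{control}
\frac{\sT(p,A)}A=\lim_{m\to\infty}\frac1m\sup_\gamma\ p\cdot\big(\gamma(m)-\gamma(0)\big).
\end{equation}
Let $f:\R^2\to\R^2$ be the map from time $0$ to time $1$ of $\dot x=V(x,t)$. It preserves area and orientation and commutes with integer translations. Put $L=2e^{\operatorname{Lip}V}$ and $\eps=L/A$. Both $f$ and $f^{-1}$ are $L$-Lipschitz. An \emph{$\eps$-chain} is a sequence with $|x_{i+1}-f(x_i)|<\eps$ for all $i$. It satisfies
\begin{equation}\label{shadow}
|x_{i+n}-f^n(x_i)|\le\eps L^n .
\end{equation}
By Gronwall's inequality, a control path sampled at integer times is an $\eps$-chain. Hence, for every $m\ge1$,
\begin{equation}\label{chain}
\frac{\sT(p,A)}A\le\frac1m\sup\big\{p\cdot(x_m-x_0):\ x_0,\dots,x_m\text{ is an $\eps$-chain}\big\}.
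\end{equation}
If $|f^n(x)-x|$ is bounded uniformly in $x$ and $n$, then \eqref{shadow} and \eqref{chain}, with $m$ a small multiple of $\log A$, give $\sT=O(A/\log A)$. This covers steady flows with bounded swirls and no open channel, since almost every point is then stagnant or on a closed streamline. In general the displacement can be unbounded in case (3), even for smooth maps \cite{KTex}, so we must study the chains themselves.

\medskip
{\bf Step 1:} \emph{Find a substitute for the cell structure.} Call a set \emph{free} if it is path connected and disjoint from its image under $f$. In case (3), the orbits starting in a free set reach at most five translates of any free set, whatever the sizes of the two sets. The proof uses the forcing theory of Le Calvez and Tal \cite{LT}. Counting translates of small neighborhoods or of leaves goes back to \cite{Tal,LT}, and our Lemma \ref{three} is an analogue of the triple boundary lemma of Koropecki, Le Calvez and Tal \cite{KLT}.

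\medskip
{\bf Step 2:} \emph{Bound the winding of a chain.} Suppose a chain goes from a suitable free square $Q$ to $Q+kv$, where $v\in\Z^2\setminus\{0\}$ and $k$ is large. Then it must cross many of its own translates. With Step 1, this shows that it needs at least a constant times $k\log A$ steps.

\medskip
{\bf Step 3:} \emph{Use the degenerate fixed points as barriers.} Passing through such a point takes at least of order $(\log A)^{1+\theta}$ steps. If their complement in the torus carries two independent homology classes, the displacement is bounded. Otherwise a chain avoiding them can wind in only one direction, and Step 2 applies.

\medskip
\noindent{\bf More notations.} ``Translate'' means translate by a vector of $\Z^2$. ``Periodic point'' and ``recurrent point'' refer to the plane, not to the torus. We write $\Orb(E)=\bigcup_{n\in\Z}f^n(E)$ and $\delta(x)=|f(x)-x|$. Constants $C$ do not depend on $A$.

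\medskip
\noindent{\bf Outline of the paper.} Section 2 contains the topological results. Theorems \ref{main} and \ref{slow} are proved in Sections 3 and 4. The examples of Theorem \ref{sharp} are built in Section 5.

\section{Structures of the trajectories}

In this section $f$ is any area preserving homeomorphism of $\R^2$ which commutes with integer translations and satisfies
\begin{itemize}
\item[(H)] almost every point is recurrent under both $f$ and $f^{-1}$, and there are no $n\ge1$ and $v\in\Z^2\setminus\{0\}$ for which $f^n-v$ and $f^n+v$ both have fixed points.
\end{itemize}

\begin{theo}\label{five}
If $E$ and $E'$ are free, then $\Orb(E)$ meets $\Orb(E')+v$ for at most five $v\in\Z^2$.
\end{theo}

We first recall the tools; see \cite[Sections 3 and 4]{LT}. By \cite{BCL,LC}, there are a closed set $X\subseteq\Fix f$, an isotopy from the identity to $f$ which fixes $X$, and an oriented topological foliation $\mathcal F$ of $\Omega=\R^2\setminus X$, all invariant under integer translations, with the following property. The path of any $x\in\Omega$ under the isotopy is homotopic in $\Omega$, with fixed ends, to a \emph{transverse} path, that is, one which crosses leaves from right to left. Joining these paths along the full orbit gives the \emph{trajectory} of $x$.

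The universal cover $\widetilde\Omega$ is a disjoint union of planes, and the isotopy determines a lift $\tilde f$ to it. A lifted leaf is a properly embedded line, and a transverse path in $\widetilde\Omega$ meets it at most once. The map $\tilde f$ has no fixed point and sends the closed left side of each leaf into the open left side.

Two transverse paths are \emph{equivalent} if they have lifts meeting the same leaves. For loops one also requires the two lifts to have the same associated deck transformation, so equivalent loops are freely homotopic in $\Omega$. A loop is \emph{prime} if it is not equivalent to a proper power. A path is \emph{admissible} if it is equivalent to the part of a trajectory between two integer times. We say that two transverse paths or loops \emph{cross} if they intersect $\mathcal F$-transversally in the sense of \cite[Section 3]{LT}. This means that two compact lifted subpaths pass through a common leaf, and their initial leaves and their final leaves lie in opposite orders along it. We use the following known facts.
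\begin{itemize}
\item[(T1)] \cite[Proposition 20]{LT} If two admissible paths cross, then the path which follows the first up to the crossing and the second afterwards is admissible.
\item[(T2)] \cite[Proposition 43]{LT} Let $x$ be recurrent under $f$ and $f^{-1}$. If its trajectory meets three translates of one leaf, then $f^n-v$ and $f^n+v$ both have fixed points for some $n\ge1$ and $v\in\Z^2\setminus\{0\}$.
\item[(T3)] \cite[Proposition 1]{LT} Consider finitely many pairwise inequivalent prime transverse loops, which meet no closed leaf and meet each leaf a bounded number of times. They can be replaced by equivalent loops so that any two which do not cross are disjoint.
\item[(T4)] (Brouwer; see \cite{Fr}) If a closed disc is disjoint from its image under an orientation preserving homeomorphism of the plane without fixed points, then all its iterates are pairwise disjoint.
\end{itemize}

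\begin{lem}\label{local}
No trajectory meets three translates of a leaf. Each $x\notin\Fix f$ has a neighborhood $B$ such that no orbit meets three translates of $B$.
\end{lem}
\begin{proof}
The lifted trajectory of $\tilde x$ meets a lifted leaf exactly when $\tilde f^{-n}(\tilde x)$ and $\tilde f^n(\tilde x)$ lie strictly on opposite sides of it for some $n$. This is an open condition on $\tilde x$. So the first assertion follows from (H) and (T2). For the second, choose $B$ so that the trajectories of all its points meet the leaf through $x$.
\end{proof}

For a loop $\Gamma$ in $\Omega$, let $Z(\Gamma)$ be the set of points of $X$ about which $\Gamma$ has nonzero winding number. This set is bounded and depends only on the free homotopy class of $\Gamma$ in $\Omega$.

\begin{lem}\label{leaves}
No leaf is closed, and every point of $\Omega$ has a flow box through which each leaf passes at most once. Moreover, $Z(\Gamma)\neq\emptyset$ for every transverse loop $\Gamma$.
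\end{lem}
\begin{proof}
Let $x\in\Omega$. The trajectory of a recurrent point near $x$ meets the leaf of $x$ twice. Sliding the two meeting points along that leaf, we get a transverse loop $\Lambda$ through $x$. The winding number of $\Lambda$ is monotone along each leaf and jumps whenever the leaf meets $\Lambda$. Take a thin flow box around $x$ whose entrance and exit sides miss $\Lambda$. The winding number takes two different constant values on these sides, so no leaf comes back to the box after leaving it.

It follows that each half-leaf eventually leaves every compact subset of $\Omega$. Take a leaf which meets $\Gamma$. The winding number of $\Gamma$ has different values on its two ends. So one end stays in a component of $\R^2\setminus\Gamma$ with nonzero winding number. This component is bounded, so the end accumulates at a point of $X$. That point is not on $\Gamma$, hence it belongs to $Z(\Gamma)$.
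\end{proof}

In particular, a transverse loop meets each leaf a bounded number of times. Also, the lifts of a leaf form a locally finite family, and no nontrivial deck transformation preserves one of them.

The trajectory over one period of a periodic point of $\Omega$ is therefore equivalent to a power of a prime loop. We call this prime loop, or any equivalent one, an \emph{orbit loop}. Two orbit loops $\Gamma,\Lambda$ are \emph{linked} if they cross or if $Z(\Gamma)\cap Z(\Lambda)\ne\emptyset$.

Say that $\Gamma$ is \emph{inside} $\Lambda$ if it lies in a component of $\R^2\setminus\Lambda$ where $\Lambda$ has nonzero winding number. A bounded component of $\R^2\setminus\Lambda$ is simply connected. So if it contains $\Gamma$, it contains every point about which $\Gamma$ winds. Hence being inside is transitive, and it implies $Z(\Gamma)\subseteq Z(\Lambda)$. Conversely, suppose that $\Gamma$ and $\Lambda$ are disjoint and both wind about a point $z$. Then one of them lies in a bounded complementary component of the other. That component contains $z$, so one loop is inside the other.

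\begin{lem}\label{unlinked}
Let $\Gamma$ and $\Lambda$ be orbit loops and $v\in\Z^2\setminus\{0\}$.
\begin{itemize}
\item[\upshape(1)] $\Gamma$ and $\Gamma+v$ are not linked.
\item[\upshape(2)] $\Lambda$ is not linked to both $\Gamma$ and $\Gamma+v$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Proof of (1).} There are admissible paths which run arbitrarily often around an orbit loop. If $\Gamma$ crossed $\Gamma+v$, two applications of (T1) would give an admissible path making full turns around $\Gamma$, $\Gamma+v$ and $\Gamma+2v$. This contradicts Lemma \ref{local}. Next, since $Z(\Gamma)$ is bounded and nonempty, neither of $Z(\Gamma)$ and $Z(\Gamma)+v$ contains the other. So the two loops are inequivalent, (T3) makes them disjoint, and neither is inside the other. Thus their sets $Z$ are disjoint.

\emph{Proof of (2).} Suppose it is. By (1), $\Lambda$ is not equivalent to a translate of $\Gamma$, and we may apply (T3) to the five loops
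\[
\Lambda-v,\quad\Gamma,\quad\Lambda,\quad\Gamma+v,\quad\Lambda+v .
\]
Neighbors in this list are linked. By (1), loops two places apart are not linked, so they are now disjoint.

Suppose $\Gamma$ and $\Lambda$ do not cross. Then one of them, $\Gamma_{\rm in}$, is inside the other, $\Gamma_{\rm out}$. Let $\Gamma'$ be the other neighbor of $\Gamma_{\rm in}$. If $\Gamma'$ meets $\Gamma_{\rm in}$ or is inside it, then $\Gamma'$ is inside $\Gamma_{\rm out}$. Otherwise $\Gamma_{\rm in}$ is inside $\Gamma'$. In both cases $Z(\Gamma')$ meets $Z(\Gamma_{\rm out})$, a contradiction.

So $\Gamma$ crosses $\Lambda$, and in the same way $\Lambda$ crosses $\Gamma+v$. Four applications of (T1) give an admissible path around $\Gamma$, $\Lambda$, $\Gamma+v$, $\Lambda+v$ and $\Gamma+2v$. This again contradicts Lemma \ref{local}.
\end{proof}

\begin{lem}\label{three}
If three periodic orbits meet the same free closed disc, then two of their orbit loops are linked.
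\end{lem}
\begin{proof}
Suppose that no two of the loops $\Gamma_1,\Gamma_2,\Gamma_3$ are linked. They are then inequivalent, and by (T3) we may take them disjoint. Let $\Delta$ be a lift of the disc. We work in the component of $\widetilde\Omega$ containing $\Delta$.

By a \emph{line} we mean a lift $\lambda:\R\to\widetilde\Omega$ of one of the loops. Thus $\lambda(t+1)=T_\lambda\lambda(t)$ for a deck transformation $T_\lambda$. For $t>0$, let $P^\pm_\lambda(t)$ be the closed side of the leaf through $\lambda(\pm t)$ which does not contain $\lambda(0)$. These sets decrease with $t$, and
\begin{equation}\label{trap}
\tilde f(P^+_\lambda(t))\subseteq P^+_\lambda(t),\qquad \tilde f^{-1}(P^-_\lambda(t))\subseteq P^-_\lambda(t).
\end{equation}
Say that a set $E$ \emph{follows} $\lambda$ if, for each $t$ and all large $n$, the set $\tilde f^n(E)$ meets $P^+_\lambda(t)$ and $\tilde f^{-n}(E)$ meets $P^-_\lambda(t)$. Every line is followed by a single point, namely a lifted periodic point. The disc $\Delta$ follows a lift $\lambda_i$ of each $\Gamma_i$.

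\smallskip
\emph{Claim 1: For large $t$, the sets $P^\pm_\lambda(t)$ miss any given compact set, and any given line $\mu$ which lifts a different loop.}

Let $\phi$ be the leaf through $\lambda(0)$. For integer $t$, the boundary of $P_\lambda^\pm(t)$ is $T_\lambda^{\pm t}\phi$. A compact connected set containing $\lambda(0)$ meets only finitely many of these leaves. This proves the first assertion and shows that lines are properly embedded. If the second failed, $\mu$ would meet $T_\lambda^k\phi$ for infinitely many $k$. Since a loop meets a leaf finitely often, we would have $T_\mu^bT_\lambda^k\phi=T_\lambda^{k'}\phi$ for some integers $b$ and $k\ne k'$. Then $T_\mu^b=T_\lambda^{k'-k}$. Taking winding numbers about points of $X$, we find that the two loops are linked, a contradiction.

\smallskip
\emph{Claim 2: Let $\Delta$ follow lifts $\lambda,\mu$ of different loops. Then $\mu$ is on the left of $\lambda$ if and only if $\lambda$ is on the right of $\mu$.}

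Fix a large $t$. By Claim 1, the four sets $P^\pm_\lambda(t),P^\pm_\mu(t)$ miss $\Delta$. Each is a union of leaves and misses the boundary leaves of the other three, so they are pairwise disjoint. For large $n$, the two sets
\[
C^\pm=P^\pm_\lambda(t)\cup\tilde f^{\pm n}(\Delta)\cup P^\pm_\mu(t)
\]
are path connected. They are disjoint by \eqref{trap} and (T4). So there are two disjoint proper paths, one joining the forward ends of $\lambda$ and $\mu$ and one joining their backward ends, which coincide with these lines outside a compact set. If the claim failed, forward and backward ends would alternate around infinity, and the two paths would meet.

\smallskip
\emph{Claim 3: If a lift $\mu$ of $\Gamma_2$ separates $\lambda_1$ from $\lambda_3$, then $\Delta$ follows $\mu$.}

Let $t$ be so large that $P^\pm=P^\pm_\mu(t)$ miss $\Delta$. Since some point follows $\mu$, the set $\tilde f^j(P^-)$ meets $P^+$ for some $j\ge0$. It also contains $P^-$. Hence $\tilde f^j(P^-)\cup P^+$ contains a path $\mu'$ which agrees with $\mu$ outside a bounded parameter interval. The difference of $\mu'$ and $\mu$ is a loop contained in some closed disc $K$. By intersection numbers, any path whose ends lie outside $K$ and on opposite sides of $\mu$ meets $\mu'$.

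For large $s$, the sets $P^+_{\lambda_1}(s)$ and $P^+_{\lambda_3}(s)$ miss $K\cup\mu$ and lie on opposite sides of $\mu$. For large $n$, the disc $\tilde f^n(\Delta)$ meets both, so it meets $\mu'$. It misses $\tilde f^j(P^-)$ by \eqref{trap}, so it meets $P^+$. The argument for negative times is symmetric.

\smallskip
We now conclude. One of the $\lambda_i$ separates the other two. Otherwise each would have both others on one side, left or right, and by Claim 2 these three sides would be pairwise different. Relabel so that $\lambda_2$ is the separating line.

All lifts of $\Gamma_2$ which separate $\lambda_1$ from $\lambda_3$ lie on the same side of $\lambda_1$. By Claims 2 and 3, a path from $\lambda_1$ to $\lambda_3$ has the same intersection number, $1$ or $-1$, with each of them. It has intersection number $0$ with the other lifts of $\Gamma_2$. So its projection has nonzero intersection number with $\Gamma_2$. The winding number of $\Gamma_2$ therefore has different values on $\Gamma_1$ and $\Gamma_3$. One of these loops is thus inside $\Gamma_2$ and linked to it, a contradiction.
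\end{proof}

To use this lemma, we need to close orbits without destroying (H).

\begin{lem}\label{closing}
Let $B$ be an open ball. There are maps $g$, arbitrarily close to $f$ in the uniform norm, which satisfy the assumptions of this section, keep all periodic orbits of $f$, and have a periodic point in $B$.
\end{lem}
\begin{proof}
We may assume that $B$ contains no periodic point of $f$. Shrinking $B$, we may also assume that it is as small as we like and that no orbit meets three translates of it.

There is a ball $B'\subseteq B$ such that $W=\Orb(B')$ is disjoint from its other translates. Indeed, if $B$ itself does not work, choose $B'\subseteq B\cap f^{-a}(B+v)$ with $a\in\Z$ and $v\ne0$. If an orbit met both $B'$ and $B'+w$ with $w\ne0$, it would meet $B$, $B+v$, $B+w$ and $B+v+w$. At least three of these are distinct, which is impossible.

Take a recurrent point $z\in B'$, with first return $f^k(z)\in B'$. Let $h$ be an area preserving homeomorphism supported in $B'$ with $h(f^k(z))=z$, extended periodically. Put $g=h\circ f$. Then $z$ is periodic for $g$, and the periodic orbits of $f$ are unchanged. The map $g$ preserves each translate of $W$ and equals $f$ outside their union. Since $W$ has area at most $1$, almost all its points are recurrent under $g$ and $g^{-1}$. None of them is sent to another translate of itself. So $g$ satisfies (H).
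\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Suppose that $\Orb(E)$ meets $E'+v_i$ for six distinct vectors $v_i$. Finitely many points of a free set lie in a compact connected free subset. They therefore lie in an open free set, and so in the interior of a free closed disc. Thus we may assume that $E,E'$ are closed discs, and that there are balls $B_i\subseteq E$ and integers $n_i$ with $f^{n_i}(\overline{B_i})$ in the interior of $E'+v_i$. These inclusions and the freeness of the discs survive small perturbations. After six applications of Lemma \ref{closing}, we may assume that for each $i$ some periodic orbit meets both $E$ and $E'+v_i$.

Choose $X$ and $\mathcal F$ for this new map, and let $\Gamma_i$ be the six orbit loops. Color a pair $\{i,j\}$ red if $\Gamma_i$ and $\Gamma_j$ are not linked, and blue otherwise. For a blue pair, Lemma \ref{unlinked}(2) shows that $\Gamma_i-v_i$ and $\Gamma_j-v_j$ are not linked. Every two-coloring of the pairs of six points has a triangle of one color. A red triangle contradicts Lemma \ref{three} for $E$, and a blue one contradicts it for $E'$.
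\end{proof}

Our last lemma involves no dynamics. Its first step is a classical chord argument; compare Hopf \cite{Hopf}.

\begin{lem}\label{winding}
Let $K_1,\dots,K_J\subseteq\R^2$ be such that, for all $a$ and $b$, the set $K_a$ meets $K_b+w$ for at most $N$ vectors $w\in\Z^2$. Suppose that a path from $x$ to $x+kv$, with $k\ge1$ and $v\in\Z^2\setminus\{0\}$, consists of $J$ pieces lying in $K_1,\dots,K_J$ respectively. Then $k\le(8N+4)J$.
\end{lem}
\begin{proof}
Extend the path to $\gamma:\R\to\R^2$ with $\gamma(t+1)=\gamma(t)+kv$. We claim that for every integer $0<i<k$,
\begin{equation}\label{chord}
\gamma(t)-\gamma(s)=iv\quad\text{for some }s<t<s+1 .
\end{equation}
Regard $v$ as horizontal. As $s$ varies, the paths $u\mapsto\gamma(s+u)-\gamma(s)$, $0\le u\le1$, form a homotopy with fixed ends $0$ and $kv$. Such a path lies in the closed lower half-plane when $\gamma(s)$ has maximal height, and in the closed upper half-plane when $\gamma(s)$ has minimal height. So the homotopy cannot avoid $iv$. This proves \eqref{chord}.

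Put $M=4N+2$. It suffices to show, by induction on $k$, that $k\ge M$ implies $k\le2M(J-2)$. By \eqref{chord}, for each $0<i<k$ some $K_a$ meets some $K_b+i'v$ with $i'\equiv i\pmod k$. Hence $k-1\le NJ^2$, and $k\ge M$ forces $J\ge3$. This settles the range $M\le k<2M$.

If $k\ge2M$, use \eqref{chord} with $i=M$. The restrictions of $\gamma$ to $[s,t]$ and $[t,s+1]$ have displacements $Mv$ and $(k-M)v$. They consist of $J_1$ and $J_2$ pieces lying in translates of the $K_a$, with $J_1+J_2\le J+2$. By induction, $k\le2M(J_1-2)+2M(J_2-2)\le2M(J-2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The three alternatives}

Let $f$ again be the period map of $V$. Its \emph{rotation set} $\rho(f)$ consists of the averages of $f-\mathrm{id}$ against invariant probability measures on the torus. It is compact and convex, and Lebesgue measure gives $\overline V\in\rho(f)$. Put $M_n(p)=\max_xp\cdot(f^n(x)-x)$. Then $M_n(p)/n\to\max_{w\in\rho(f)}p\cdot w$; see \cite{MZ}. Particle paths are control paths, so \eqref{control}--\eqref{chain} give
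\begin{equation}\label{basic}
\max_{w\in\rho(f)}p\cdot w\le\frac{\sT(p,A)}A\le\frac{M_n(p)+\eps L^n}n\qquad(n\ge1).
\end{equation}
Thus $c(p)$ exists and is the support function of $\rho(f)$, for any mean. For the rest of this section, $\overline V=0$, $A$ is large, and
\begin{equation}\label{n}
n=\Big\lfloor\frac{|\log\eps|}{4\log L}\Big\rfloor .
\end{equation}
By \eqref{basic},
\begin{equation}\label{bounded}
\sup_jM_j(p)<\infty\quad\Longrightarrow\quad\sT(p,A)=O(A/\log A).
\end{equation}
We use four known facts about area preserving homeomorphisms which commute with integer translations.
\begin{itemize}
\item[(F1)] \cite[Corollary F]{LT} If $\rho(f)$ has interior points, the rotation vector of Lebesgue measure is one of them.
\item[(F2)] \cite[Theorem C]{LT} $\rho(f)$ is not a segment of irrational slope with a rational point in its relative interior.
\item[(F3)] \cite{GKT} If $\rho(f)$ is a nondegenerate segment containing $0$ and parallel to $p_0\in\Z^2\setminus\{0\}$, then $\sup_jM_j(p)<\infty$ for $p\perp p_0$.
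\item[(F4)] \cite[Theorem E]{KT} Suppose that Lebesgue measure has rotation vector $0$, that $0$ is an extreme point of $\rho(f)$, and that $\rho(f)\subseteq\{w:w\cdot v\ge0\}$ for some $v\in\Z^2\setminus\{0\}$. Then almost every point of $\R^2$ is recurrent.
\end{itemize}

Suppose that $\rho(f)$ is $\{0\}$ or a segment with endpoint $0$. Then (F4) applies to $f$ and $f^{-1}$, and $\rho(f)$ contains no two opposite nonzero vectors. So (H) holds. If an ergodic measure had nonzero rotation vector, a typical point for it would not be fixed, and its orbit would meet infinitely many translates of each of its neighborhoods. This contradicts Lemma \ref{local}. Hence $\rho(f)=\{0\}$.

Three possibilities remain. If $\rho(f)$ has interior points, (F1) gives alternative (1). If it is a segment with $0$ in its relative interior, then (F2), (F3) and \eqref{bounded} give alternative (2). From now on $\rho(f)=\{0\}$, so Theorem \ref{five} is available. It remains to prove the bounds in (3).

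\subsection{Chains which wind in one direction}

The function $\delta$ is periodic and $(L+1)$-Lipschitz, and $\delta/L\le\delta\circ f\le L\delta$. If a set $S$ contains both $z$ and $f(z)$, then
\begin{equation}\label{notfree}
\delta(y)\le|f(y)-f(z)|+|f(z)-y|\le(L+1)\diam S\qquad(y\in S).
\end{equation}
In particular, the ball of radius $\delta(y)/(4L)$ about a point $y\notin\Fix f$ is free. We also use the theorem of Brown and Kister \cite{BK}: an orientation preserving homeomorphism of the plane preserves each component of the complement of its fixed point set.

\begin{lem}\label{arc}
There is $C_0=C_0(L)$ such that each $x\notin\Fix f$ is joined to $f(x)$ by a path $\beta_x$ of length at most $C_0\delta(x)$ on which $\delta\ge\delta(x)/C_0$. In particular, $\beta_x$ is covered by a number of free balls which depends only on $L$.
\end{lem}
\begin{proof}
Conjugate by a similarity so that $x=0$ and $f(x)=e_1$. The orientation preserving $L$-bi-Lipschitz homeomorphisms of $\R^2$ sending $0$ to $e_1$ form a compact set for locally uniform convergence. For each of them, \cite{BK} gives a polygonal path from $0$ to $e_1$ containing no fixed point. On the same path, the displacement of all nearby maps is bounded below. A finite covering gives $C_0$.
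\end{proof}

Let $\mathcal Q$ be the family of maximal closed dyadic squares $Q$ of side $\ell(Q)\le1$ with $\min_Q\delta>2\ell(Q)$. These squares are free, have disjoint interiors, and cover $\R^2\setminus\Fix f$. By maximality, $\delta\le C\ell(Q)$ on $Q$. The family is periodic. List the sides of its translation classes as $\ell_1\ge\ell_2\ge\cdots$, adding zeros if the list is finite. Then $\sum\ell_j^2\le1$. Applying the Cauchy--Schwarz inequality to a tail of this series, we get
\begin{equation}\label{sum}
\ell_1+\dots+\ell_m=o(\sqrt m).
\end{equation}

\begin{lem}\label{key}
There is $C_1=C_1(L)$ with the following property. Let $Q\in\mathcal Q$, $v\in\Z^2\setminus\{0\}$ and $k\in\Z$. If an $\eps$-chain has $x_0\in Q$ and $x_q\in Q+kv$, then $|k|\le C_1(1+q/n)$.
\end{lem}
\begin{proof}
Choose times $0=t_0<\dots<t_R=q$ with gaps at most $n$ and $R\le1+q/n$. We build a path from $x_0$ to $x_0+kv$ with at most $2R+1$ pieces, of three kinds.
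\begin{itemize}
\item An \emph{orbit piece} goes from $x=x_{t_r}$ to $f^{t_{r+1}-t_r}(x)$ along $\beta_x,f(\beta_x),f^2(\beta_x),\dots$. It is omitted if $x$ is fixed.
\item A \emph{jump} is the segment from that point to $x_{t_{r+1}}$. By \eqref{shadow}, its length is at most $\eps L^n$.
\item The \emph{last piece} is the segment in $Q+kv$ from $x_q$ to $x_0+kv$.
\end{itemize}
By Lemma \ref{winding}, it suffices to show that each piece meets at most $N(L)$ translates of each piece.

Apart from jumps which are not free, each piece is covered by a bounded number of sets $\Orb(E)$ with $E$ free. Theorem \ref{five} handles any pair of such pieces.

Now let $S$ be a jump which is not free. By \eqref{notfree}, $\delta\le C\eps L^n$ on $S$. An orbit piece starting at $x$ has length at most $C_0L^n\delta(x)$, and $\delta\ge L^{-n}\delta(x)/C_0$ on it. The last piece has diameter at most $\min_Q\delta$. So any piece which meets a translate of $S$ has diameter at most $C\eps L^{3n}$. This is less than $1/2$ by \eqref{n}. Since also $\diam S<1/2$, the piece meets only one translate of $S$.
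\end{proof}

\begin{lem}\label{block}
Fix $v_0\in\Z^2\setminus\{0\}$. Let $x_0,\dots,x_m$ be an $\eps$-chain such that $v\in\Z v_0$ whenever the chain meets both $Q$ and $Q+v$, with $Q\in\mathcal Q$ and $v\in\Z^2$. Then
\[
|x_m-x_0|\le C\big(m/n+\ell_1+\dots+\ell_{m+1}\big),
\]
where $C$ depends only on $f$ and $v_0$.
\end{lem}
\begin{proof}
For each $x_i\notin\Fix f$, choose $Q_i\in\mathcal Q$ containing it. Call $j\ge i$ a \emph{shortcut} from $i$ if $j=i$, or if $Q_j=Q_i+kv_0$ with $|k|\le2C_1(j-i)/n$. This relation is transitive. Put $i_0=0$. Let $j_r$ be the largest shortcut from $i_r$, and put $i_{r+1}=j_r+1$, stopping when $j_r=m$. Write $s_r=\ell(Q_{i_r})$, with $s_r=0$ if $x_{i_r}$ is fixed. Then
\[
|x_{j_r}-x_{i_r}|\le\frac{2C_1|v_0|(j_r-i_r)}n+2s_r,\qquad|x_{i_{r+1}}-x_{j_r}|\le Cs_r+\eps .
\]
Summing gives $|x_m-x_0|\le Cm/n+C\sum_rs_r$, where the sum has at most $m+1$ terms.

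It remains to see that each translation class occurs a bounded number of times among the $Q_{i_r}$. These squares are distinct, by the maximality of the $j_r$. Let $r$ be the first occurrence of a class and $r'>r$ another one. Then $Q_{i_{r'}}=Q_{j_r}+kv_0$ for some $k$. If $|k|\ge2C_1$, Lemma \ref{key} makes $i_{r'}$ a shortcut from $j_r$, hence from $i_r$. This is impossible. So the class occurs at most $4C_1+2$ times.
\end{proof}

\subsection{Degenerate fixed points and the end of the proof}

Assume $(R_\theta)$ with $0\le\theta\le1$. If $\theta>0$, the variational equation shows that $f$ and $f^{-1}$ are $C^1$ and that their derivatives have modulus of continuity $C|\log r|^{-\theta}$. Define the closed periodic set
\[
F_0=\begin{cases}\Fix f&\text{if }\theta=0,\\ \{x\in\Fix f:\ Df(x)=I\}&\text{if }\theta>0.\end{cases}
\]
Call a set \emph{tame} if the number of its translates met by an orbit is bounded independently of the orbit. Free sets are tame by Theorem \ref{five}. Subsets and finite unions of tame sets are tame.

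\begin{lem}\label{tame}
Every compact subset of $\R^2\setminus F_0$ is tame.
\end{lem}
\begin{proof}
We find a tame neighborhood of each $a\notin F_0$. If $a$ is not fixed, take a free ball. Otherwise $f$ is $C^1$ and $Df(a)\ne I$. Let $B$ be a small closed square centered at $a$, and put $S=\{x\in B:f(x)\notin B\}$. An orbit meeting $N$ translates of $B$ meets at least $N-1$ translates of $S$. By compactness, it suffices to show that each $y\in\overline S$ has a neighborhood whose intersection with $S$ is tame. This is clear unless $y$ is fixed, and in that case $y\in\partial B$.

If $Df(a)-I$ is invertible, then $a$ is an isolated fixed point, and for small $B$ there is no such $y$. Otherwise $Df(a)-I$ is nilpotent, because $\det Df(a)=1$. In suitable orthonormal coordinates centered at $a$, we then have $f(x)=(x_1+bx_2,x_2)+o(|x|)$ with $b\ne0$. Take $B=[-r,r]^2$ with $r$ small. Its horizontal sides contain no fixed point, and $\partial_2f_1\neq0$ on $B$. So $y$ is interior to a vertical side, say $y_1=r$. Near $y$, the pair $(x_1,f_1)$ is a coordinate system and $S=\{x_1\le r<f_1\}$. Thus $S$ meets a small coordinate square about $y$ in a path connected set. This set is free, since $f(S)\cap S=\emptyset$.
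\end{proof}

Let $\mathcal P$ be the set of $v\in\Z^2$ such that $U+v=U$ for some component $U$ of $\R^2\setminus F_0$.

\medskip
\emph{Case 1: $\mathcal P$ contains two independent vectors.} Let $v\in\mathcal P\setminus\{0\}$, and let $w\in\Z^2\setminus\{0\}$ be perpendicular to $v$. There is a $v$-periodic polygonal path which misses $F_0$. It lies in a strip $\{|w\cdot x|\le R\}$. Let $E$ be the component of its complement containing $\{w\cdot x<-R\}$. Then $E$ misses $\{w\cdot x>R\}$.

The set $S=\{x\in\overline E:f(x)\notin E\}$ is closed, $v$-periodic, and contained in a wider strip. It misses $F_0$, since its fixed points lie on the path. So $S=S_0+\Z v$ with $S_0$ compact and tame. An orbit segment along which $w\cdot x$ increases by $h$ leaves $E+jw$ for at least $h/|w|^2-C$ integers $j$. It therefore meets that many translates of $S_0$, so $h$ is bounded.

Using both signs of $w$ and two independent choices of $v$, we find that $|f^j(x)-x|$ is uniformly bounded. By \eqref{basic}, $\sT=O(A/\log A)$ uniformly in $p$.

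\medskip
\emph{Case 2: $\mathcal P\subseteq\Z v_0$ for some $v_0\in\Z^2\setminus\{0\}$.} There is $C_2$ such that
\[
|f^{\pm1}(x)-a|\le\big(1+C_2|\log\eps|^{-\theta}\big)|x-a|\qquad\text{for }a\in F_0,\ |x-a|\le\sqrt\eps .
\]
Put $m=\lfloor|\log\eps|^{1+\theta}/(4C_2)\rfloor$, and let $x_0,\dots,x_m$ be an $\eps$-chain. Note that also $|x_i-f^{-1}(x_{i+1})|<L\eps$.

Suppose first that $|x_i-a|\le\eps$ for some $i$ and some $a\in F_0$. Induction in both directions of time gives
\[
|x_j-a|\le(|j-i|+1)L\eps\exp\big(C_2|j-i|\,|\log\eps|^{-\theta}\big)\le(m+1)L\eps^{3/4}\le\sqrt\eps
\]
for $0\le j\le m$. Hence $|x_m-x_0|\le2\sqrt\eps$.

Otherwise, $x_{i+1}$ and $f(x_i)$ lie in the same component of $\R^2\setminus F_0$ for every $i$. So do $f(x_i)$ and $x_i$, by \cite{BK} and $F_0\subseteq\Fix f$. Thus the whole chain lies in one component $U$. A square of $\mathcal Q$ which meets $U$ is contained in $U$. So if the chain meets $Q$ and $Q+v$, then $U+v=U$ and $v\in\Z v_0$. Lemma \ref{block} therefore applies.

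Combining the two situations with \eqref{chain} and \eqref{sum}, we obtain
\[
\frac{\sT(p,A)}A\le\frac Cn+o\Big(\frac1{\sqrt m}\Big)=O\Big(\frac1{\log A}\Big)+o\Big(\frac1{(\log A)^{(1+\theta)/2}}\Big)
\]
uniformly in $p$. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{slow}}

The lower bound follows from \eqref{basic} and $\overline V\in\rho(f)$. If $\rho(f)$ has interior points, (F1) gives the first alternative. Assume that it has none.

We use the \emph{fine curve graph} of the torus. Its vertices are the essential simple closed curves, and two are adjacent if they are disjoint or cross exactly once. Let $d$ be its metric and $\alpha$ the curve $\{x_2=0\}$. A homeomorphism $F$ of the torus acts by isometries, with translation length $\tau(F)=\lim_jd(\alpha,F^j\alpha)/j$. We use the same letter for a torus map and its lift. The following facts are known for $F$ isotopic to the identity.
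\begin{itemize}
\item[(G1)] \cite{BHW,BHMMW} The graph is Gromov hyperbolic. That is, its Gromov products satisfy $(x|z)\ge\min\{(x|y),(y|z)\}-\delta_0$ at every base point, for a universal $\delta_0$.
\item[(G2)] \cite{BHMMW} $\tau(F)>0$ if and only if $\rho(F)$ has interior points.
\item[(G3)] \cite[Section 3]{LPSW} If the interior of $\rho(F)$ contains three noncollinear integer points, then $\tau(F)\ge\tau_0$, for a universal $\tau_0>0$.
\end{itemize}
Write $a_j=d(\alpha,F^j\alpha)$ and $b(F)=a_2-a_1$. We recall the proof of the standard estimate
\begin{equation}\label{hyp}
b(F)-2\delta_0\le\tau(F)\le\max\{0,b(F)\}+4\delta_0 .
\end{equation}
Applied to $\alpha,F\alpha,F^2\alpha,F^{j+1}\alpha$, (G1) gives $\max\{a_{j-1},a_{j+1}\}\ge a_j+b(F)-2\delta_0$. The left inequality follows by induction. For the right one, let $z$ be the midpoint of a geodesic from $\alpha$ to $F\alpha$. Apply (G1) twice at the base point $F\alpha$, along $z,\alpha,F^2\alpha,Fz$. This gives $(z|Fz)\ge\min\{a_1/2,\,a_1-a_2/2\}-2\delta_0$. Finally, $\tau(F)\le d(z,Fz)=a_1-2(z|Fz)$.

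Fix an integer $K$ with $K\tau_0>6\delta_0+4$, and now put $n=\lfloor|\log\eps|/(8K\log L)\rfloor$. It suffices to rule out, for large $A$, that
\begin{equation}\label{fat}
\sT(p,A)/A\ge\overline V\cdot p+2/n\quad\text{for all unit vectors }p .
\end{equation}

Rounding to a fine lattice $N^{-1}\Z^2$ turns each $\eps$-chain into a $2\eps$-chain. Modulo $\Z^2$, this is a walk in a fixed finite graph. Such a walk splits into simple cycles and a remainder of bounded length. By \eqref{chain} and \eqref{fat}, the convex hull of the mean displacements per step of the finitely many simple cycles contains the ball of radius $2/n$ about $\overline V$.

We realize these cycles as orbits, as in \cite{NS}. Perturb their points so that all are distinct on the torus and the cycles remain $2\eps$-chains. Move each $f(x_i)$ to $x_{i+1}$ in unit time along a smooth path of speed less than $2\eps$. By general position, we may assume that no two of the moving points collide on the torus. Extend their velocities to a smooth time dependent vector field on the torus of norm less than $2\eps$. Let $h$ be its time one map, and put $g=h\circ f$.

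Then $\rho(g^n)=n\rho(g)$ contains a ball of radius $2$. By (G3) and \eqref{hyp}, $b(g^{Kn})\ge K\tau_0-4\delta_0$. Orbits of $g$ are $2\eps$-chains of $f$. So for $j\le2Kn$, \eqref{shadow} gives
\[
|f^{-j}g^j-\mathrm{id}|\le2\eps L^{2j}\le2\sqrt\eps<1/2 .
\]
Both $\alpha$ and $f^{-j}g^j\alpha$ then miss the curve $\{x_2=1/2\}$, so $d(f^j\alpha,g^j\alpha)\le2$. Hence $b(f^{Kn})\ge b(g^{Kn})-4>2\delta_0$. By \eqref{hyp}, $\tau(f)>0$, which contradicts (G2).\qed

\section{Examples}

In this section we prove Theorem \ref{sharp}.

\subsection{Steady flows with long swirls}

We embed long thin invariant discs in the torus, an idea also used in \cite{KTex}. Here each disc almost closes up, and the later ones may pass through the gaps left by the earlier ones.

Fix a smooth function $a$ supported in $[-1,1]$ with $a(0)=0$ and $a'(0)=1$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large integer $q$, define $\tau$, $g\in(0,1)$ and $\kappa$ by
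\[
\tau=q^2(\log q)^\theta=|\log g|^{1+\theta},\qquad\kappa=|\log g|^{-\theta}\ge1/\tau .
\]
For $0<y<1$, put $w(y)=y(1-y)$, $\mu(y)=1-\zeta(6y)\zeta(6-6y)$, and
\begin{gather*}
h(y)=w(y)\big(\kappa\mu(y)+\tau^{-1}\big)\,\zeta\big(w(y)/g\big),\\
H_q(x_1,y)=h(y)w(y)\sum_{j\in\Z}a\Big(\frac{x_1-j-q\zeta(3y)}{w(y)}\Big).
\end{gather*}
Then $H_q$ is a smooth function on the torus. It is supported in the embedded closed disc $\Delta_q=\{w(y)\ge g,\ |x_1-q\zeta(3y)|\le w(y)\}$. This disc misses the ball $B_0$ of radius $1/8$ about $(1/2,0)$.

For $1/3\le y\le2/3$ we have $h=w/\tau$. So there $|D^2H_q|\le C(\log q)^{-\theta}$ and $|D^3H_q|\le Cq(\log q)^{-\theta}$. For other $y$, the shift $q\zeta(3y)$ is $0$ or $q$, and $|D^jH_q|\le C\kappa w^{2-j}$ for $j\le3$. So in each of the two regions
\[
|D^2H_q|\le C|\log s|^{-\theta},\qquad|D^3H_q|\le Cs^{-1}|\log s|^{-\theta},
\]
with $s=1/q$ and $s=g$ respectively. Also $|\log s|^{-\theta}\min\{1,r/s\}\le C|\log r|^{-\theta}$ for $r\le1/2$. It follows that $\|H_q\|\le C$ uniformly in $q$, where $\|\cdot\|$ is the $C^2$ norm plus the $|\log r|^{-\theta}$ seminorm of the Hessian.

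On the curve $\xi(y)=(q\zeta(3y),y)$, the field $D^\perp H_q=(-\partial_2H_q,\partial_1H_q)$ equals $h(y)\xi'(y)$. So it runs through the part $\{w\ge2g\}$ of this curve in time
\[
\int_{\{w\ge2g\}}\frac{dy}{h(y)}\le C\Big(\tau+\frac{|\log g|}\kappa\Big)\le C\tau .
\]
It ends within distance $8g$ of its starting point shifted by $(q,1)$, with speed at most $4g$.

We now choose disjoint discs $\Delta^k$ in the torus by induction. Let $\Phi_k$ be a smooth diffeomorphism, isotopic to the identity, which maps $\Delta^1\cup\dots\cup\Delta^{k-1}$ into $B_0$. Choose $\lambda_k>0$ so that $\|\lambda_kH_q\circ\Phi_k\|\le2^{-k}$ for all large $q$. Then choose $q_k$ large, as specified below, and set $\Delta^k=\Phi_k^{-1}(\Delta_{q_k})$. The flow
\[
V=\sum_k\lambda_kD^\perp(H_{q_k}\circ\Phi_k)
\]
is $C^1$, has mean zero and satisfies $(R_\theta)$. Each particle is either at rest or confined to a lift of one $\Delta^k$. By the ergodic theorem, $\rho(f)=\{0\}$ and $c\equiv0$.

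On $\Delta^k$, the field $V$ is the pullback of $D^\perp H_{q_k}$ times $\lambda_k\det D\Phi_k$. So some particle travels in time $C_k\tau$ to within $C_kg$ of its starting point shifted by $(q_k,1)$. Here $C_k$ does not depend on $q_k$ or on later choices. On the remaining segment $|V|\le C_kg$, because the Lipschitz constant of $V$ is universally bounded. For $A_k=g^{-1/2}$ and $q_k$ large, a control path can cross this segment in unit time. Repeating the whole path periodically, we get from \eqref{control}
\[
\frac{\sT(e_1,A_k)}{A_k}\ge\frac{q_k}{C_k\tau+1}\ge\frac{c_k}{(\log A_k)^{(1+\theta)/2}(\log\log A_k)^{\theta/2}},
\]
with $c_k>0$ independent of $q_k$. Taking $q_k$ so large that $A_k\ge k$ and $\psi(A_k)\le c_k$ proves (a).

\subsection{A cellular flow alternating with a shear}

Let $V_c$ be the cellular flow in (I). On the edge $\{0\}\times(0,1/2)$, choose a full orbit of its time one map which avoids $(0,1/4)$. Let $\varphi$ be smooth, with $\varphi(y+1/2)=-\varphi(y)$ and $\varphi(1/4)=1$, and vanishing near $0$ and at the heights of that orbit. Let $b\ge0$ be smooth and $1$-periodic, with mean $1$ and support in $(0,1/2)+\Z$. Put
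\[
V(x,t)=b(t)V_c(x)+b(t-\tfrac12)\,(\varphi(x_2),0).
\]
The lines $x_2\in\frac12\Z$ are invariant, and $f$ moves $(1/4,1/4)$ by $e_1$. So we are in case (2) with $p_0=e_1$.

A control path can follow the chosen orbit from near $(0,0)$ to near $(0,1/2)$, and then the horizontal edge to near $(1/2,1/2)$. The corners are hyperbolic. So each edge takes time $O(\log A)$ if we start and stop at distance of order $\eta/A$ from them. For small fixed $\eta$, the control dominates the flow there and turns the corner in unit time. Repeating this with shifts by $(1/2,1/2)$ gives $\sT(e_2,A)\ge A/(C\log A)$. Together with Theorem \ref{main}, this proves (b).

\subsection{A flow with nonzero mean}

Let $q_1=2$, and let each $q_{k+1}$ be a proper multiple of $q_k$. Write $\sum_{j\le k}1/q_j=r_k/q_k$ and $\omega=\sum_j1/q_j$. Then $r_k\le q_k$ is an integer, and $0<\omega-r_k/q_k\le2/q_{k+1}$. The flow
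\[
V(x,t)=\Big(\sum_ke^{-q_k}\cos2\pi(q_kx_2-r_kt),\ \omega\Big)
\]
is real analytic. Along particle paths, each cosine has time average zero, uniformly in the starting point. So $c(e_1)=0$. For $A_k=q_{k+1}/2$, there is a control path with $x_2=r_kt/q_k$ and $\dot x_1=V_1$. Along it the $k$-th cosine equals $1$ and the others average to zero. Hence $\sT(e_1,A_k)\ge e^{-q_k}A_k$. Choosing $q_{k+1}$ so large that $\psi(A_k)\le e^{-q_k}$ proves (c).\qed

\section{Conclusions}

In planar periodic incompressible flows of mean zero, the gap between $A/\log A$ and $A$ depends neither on integrability nor on a bound for the swirls. It holds for every time periodic flow whose gradient has a logarithmic modulus of continuity. Below that regularity intermediate rates occur, although never in the slowest direction, and they always stay below Yakhot's rate. For $0<\theta<1$ we have found the optimal power of $\log A$, but our upper bound and examples differ by a power of $\log\log A$. The proofs rely on planar topology and on periodicity, and they do not address the rough random flows for which Yakhot's law was proposed.

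\end{document}
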